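\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\def\proof{\noindent{\bf Proof:}\hskip10pt}
\def\QED{\hfill $\Box$\medskip}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\e{{\rm e}}
\def\dd{{\rm d}}
\def\bx{\bar{\bf x}}
\def\bp{\bar\pi}
\def\bg{\bar\gamma}
\def\BP{\bar\Pi}
\def\PP{\bar{\cal P}}
\def\fr{|\bar\pi|^{\downarrow}}
\def\one{{\bf 1}}
\newcommand{\ind}[1]{\mathbb{I}_{\{#1\}}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\begin{document}
\centerline{\LARGE\bf A Short Route to the Structure of}
\vskip 3mm
\centerline{\LARGE\bf Homogeneous Multitype Fragmentations}
\vskip 12mm

\noindent{\bf Summary. }{\small Bertoin showed that a homogeneous multitype
fragmentation is described by one erosion coefficient and one dislocation
measure for each type, and that in the conservative case its tagged fragment is
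a Markov additive process with an explicit Bernstein matrix. We give short and
complete proofs of both results. The first comes from computing in two ways the
rate at which two disjoint finite sets of integers are affected by the same
split. The second comes from a formula for the joint moments of the tagged
fragment, which yields the Markov additive property and the Bernstein matrix
together. No result on monotype fragmentations is used.}
\vskip 3mm
\noindent{\bf Key words. }{\small Multitype fragmentation, exchangeable
partition, de Finetti's theorem, Markov additive process.}
\vskip 3mm
\noindent{\bf A.M.S. Classification. }{\tt 60J80, 60G09}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Consider an object that crumbles at random, each piece having a mass and one of
finitely many types. Pieces evolve independently, at rates which depend on
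their types but not on their masses, and splits may occur on a dense set of
times. This model was introduced by Bertoin \cite{B08} and studied further by
Stephenson \cite{Ste}. The main result of \cite{B08} (Theorem 2 and
Proposition 1 there) is that its laws are parametrized by erosion coefficients
and dislocation measures. Theorem 3 of \cite{B08} then expresses the law of a
tagged fragment in terms of these parameters. The purpose of this note is to
simplify the proofs of these statements.

For the parametrization, \cite{B08} refers to the monotype argument of
\cite{B01} and \cite[Chapter 3]{RFC}, which has also been adapted to
compositions by Basdevant \cite{Bas} and to nested partitions by Duchamps
\cite{D20}. Its core is the decomposition of an infinite exchangeable measure.
One restricts the measure to the event that $\{1,\ldots,n\}$ is split, shifts by
$n$, and applies Kingman's theorem. The dislocation measure is then obtained as
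a monotone limit in $n$, and its integrability, the disintegration formula and
the erosion term are treated by three separate arguments. For the converse, the
exchangeability of the Poissonian construction is derived from a lemma on
doubly-exchangeable sequences of partitions. Finally, for the tagged fragment,
\cite{B08} draws the Markov additive property from the Poissonian construction,
and computes in turn the rates of the changes of type, the accompanying jumps,
and the subordinators in between, the last by reduction to the monotype theorem.

In Sections 2 and 3, the limiting procedure is replaced by the single identity
\eqref{swap}. Away from the trivial mass-partition, this identity gives the
dislocation measure, its integrability and the disintegration by a division. At
the trivial mass-partition, it says that two disjoint pairs of integers are
never affected simultaneously, and this forces erosion. Double exchangeability
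is not needed, as the symmetry can be read from the jump rates. In Section 4,
the joint moments of the tagged fragment are recognized as probabilities for
finite Markov chains, and this identifies the whole process in one step. Besides
textbook facts on finite Markov chains and measures, we rely only on de
Finetti's theorem and on the Laplace transform of a Markov additive process;
both are stated below. The asymptotic results that \cite{B08} derives as
applications are not revisited.

Several ingredients are borrowed. Lemma \ref{L1} is Kingman's theorem
\cite{Ki}, proved by Aldous' device of labelling the blocks \cite[Section
11]{Al}; see \cite{D21,FM} for paintbox theorems with marks or labels. Applying
it outside a finite set of integers is Bertoin's idea, and so are the use of
jump rates and the Poissonian construction in Section 3. Encoding an infinite
measure by the finite measure attached to one pair of integers is how Pitman
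\cite{Pit} and Schweinsberg \cite{Sch} parametrize exchangeable coalescents,
and Section 2.3 is close in spirit to their work. Last, the interpretation of
the moments of the tagged fragment at a single time is classical in the monotype
case \cite{B01,RFC}, where it serves to compute the exponent of a process
already known to be a subordinator.

Throughout, the types are $1,\ldots,k$, the symbol $0$ is an auxiliary type,
$\N=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$.

\section{Exchangeable measures on partitions with types}

This section contains the decomposition on which the structure theorem rests.
The definitions are those of \cite{B08}.

\subsection{Partitions and mass-partitions}

A {\it partition with types} of $B\subseteq\N$ is a partition of $B$ in which
singletons have type $0$ and every larger block has a type in $\{1,\ldots,k\}$.
Blocks are numbered in the order of their least elements. We write $\PP_B$ for
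the set of these objects, and $\one_{B,i}$ for the one having the single block
$B$, with type $i$ (here $\#B\geq2$). The restriction $\bp_{|C}$ to
$C\subseteq B$ is formed by the traces of the blocks on $C$; a trace keeps the
type of its block unless it is a singleton. The space $\PP_\N$ is the projective
limit of the finite sets $\PP_{[n]}$, and carries the corresponding topology.
Permutations of $\N$ act on it by relabelling the integers, types following
their blocks. All permutations below move finitely many integers, and a measure
that they all preserve is called {\it exchangeable}.

A {\it mass-partition with types} is a sequence $\bx=((x_m,i_m),m\in\N)$ in
$[0,1]\times\{0,\ldots,k\}$, non-increasing in the lexicographic order, such
that $\sum x_m\leq1$ and $i_m=0$ exactly when $x_m=0$. These form the space
$\PP_{\rm m}$, with the sigma-field generated by the coordinates. We set
$\one_i=((1,i),(0,0),\ldots)$. We say that $\bp\in\PP_\N$ has asymptotic
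frequencies if $n^{-1}\#(C\cap[n])$ converges for each of its blocks $C$. The
positive limits, ranked together with the types of their blocks and completed by
terms $(0,0)$, then define $\fr\in\PP_{\rm m}$. Permutations do not change $\fr$.

\subsection{Paintboxes}

Given $\bx\in\PP_{\rm m}$, paint the integers independently, using colour $m$
with probability $x_m$ and no colour with probability $1-\sum x_m$. The integers
of colour $m$ form a block of type $i_m$, and the unpainted ones are singletons.
The resulting law $\rho_{\bx}$ is the {\it paintbox} based on $\bx$. It is
exchangeable, $\fr=\bx$ holds $\rho_{\bx}$-a.s.\ by the law of large numbers,
and
\begin{equation}\label{oneblock}
\rho_{\bx}(\bp_{|B}=\one_{B,j})=\sum_{m}x_m^{\#B}\ind{i_m=j}\,,
\qquad 2\leq\#B<\infty,\quad 1\le j\le k.
\end{equation}

We use de Finetti's theorem in the following form (see \cite[Sections 2 and
3]{Al}). {\it If $Z_1,Z_2,\ldots$ is an exchangeable sequence in a compact
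metric space, then its empirical measures converge weakly a.s.\ to a random
probability $\alpha$, and given $\alpha$ the $Z_n$ are i.i.d.\ with law
$\alpha$.}

\begin{lemma}\label{L1}
Let $A\subset\N$ be finite, and let $\eta$ be a finite measure on $\PP_\N$
which is preserved by the permutations that fix every point of $A$. Then
$\eta$-almost every $\bp$ has asymptotic frequencies, and for every event $E$
depending only on $\bp_{|\N\setminus A}$,
$$\eta(E,\ \fr\in\dd\bx)=\rho_{\bx}(E)\,\eta(\fr\in\dd\bx)\,.$$
\end{lemma}

\proof We may suppose that $\eta$ is a probability. Give the blocks independent
uniform labels in $[0,1]$, and let $Z_n$ be the pair (label, type) of the block
containing $n$. Almost surely, two integers lie in the same block if and only if
they have the same $Z$. The sequence $(Z_n,n\notin A)$ is exchangeable, so we
may condition on the measure $\alpha$ of de Finetti's theorem. Each atom of
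$\alpha$ then produces a block whose frequency is the mass of the atom. The type
of this block is the second coordinate of the atom, and is not $0$ since the
block is infinite. An integer $n\notin A$ for which $Z_n$ is not an atom is a
singleton of $\bp_{|\N\setminus A}$, so all other blocks are finite. Hence
$\bp$ has asymptotic frequencies, $\fr$ lists the masses and types of the atoms
of $\alpha$, and $\bp_{|\N\setminus A}$ is obtained by painting according to
this list. \QED

The case $A=\varnothing$ is Kingman's theorem with types \cite[Theorem 1]{B08}.

\subsection{Erosion and dislocation}

Fix a type $i\geq1$. Say that a pair $A\subset\N$ is {\it broken} if
$\bp_{|A}\neq\one_{A,i}$, and write $D_A$ for this event. So a pair is broken
when its elements are separated, and also when they lie in a block of a type
other than $i$. A {\it splitting measure of type $i$} is an exchangeable measure
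$\mu$ on $\PP_\N$ such that
$$\mu(\{\one_{\N,i}\})=0\quad\hbox{and}\quad\mu(D_{\{1,2\}})<\infty\,.$$
We have $\bp_{|B}\neq\one_{B,i}$ if and only if some pair in $B$ is broken. In
particular this event has finite $\mu$-measure when $B$ is finite. A {\it
dislocation measure of type $i$} is a measure $\nu$ on $\PP_{\rm m}$ such that
$$\nu(\{\one_i\})=0\quad\hbox{and}\quad
\int(1-x_1\ind{i_1=i})\,\nu(\dd\bx)<\infty\,.$$

The probability that a paintbox breaks a given pair is
$$w(\bx)=\rho_{\bx}(D_A)=1-\sum_m x_m^2\ind{i_m=i}\,.$$
If $y$ is the largest mass of type $i$ in $\bx$ (zero if there is none), then
$1-y\leq w(\bx)\leq1-y^2$. Since $y=x_1$ when $i_1=i$, and $y\leq1/2$ otherwise,
\begin{equation}\label{compare}
\tfrac12(1-x_1\ind{i_1=i})\leq w(\bx)\leq2(1-x_1\ind{i_1=i})\,.
\end{equation}
Thus $w$ vanishes only at $\one_i$, and the integrability required of $\nu$ is
$\int w\,\dd\nu<\infty$.

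Finally, let $\epsilon_{(a,i)}$ consist of the singleton $\{a\}$ and of the
block $\N\setminus\{a\}$ with type $i$. The {\it erosion measure} is
$\epsilon_i=\sum_{a\in\N}\delta_{\epsilon_{(a,i)}}$.

\begin{theorem}\label{T1}
The splitting measures of type $i$ are exactly the measures
\begin{equation}\label{LK}
\mu={\tt c}\,\epsilon_i+\int\rho_{\bx}\,\nu(\dd\bx)\,,
\end{equation}
where ${\tt c}\geq0$ and $\nu$ is a dislocation measure of type $i$. Moreover,
$\mu$-almost every $\bp$ has asymptotic frequencies, the two terms in
\eqref{LK} are the restrictions of $\mu$ to $\{\fr=\one_i\}$ and to
$\{\fr\neq\one_i\}$, and $\nu$ is the image of the second by $\bp\mapsto\fr$. In
particular, $\mu$ determines ${\tt c}$ and $\nu$.
\end{theorem}

\proof A measure of the form \eqref{LK} is exchangeable, does not charge
$\one_{\N,i}$, and gives $D_{\{1,2\}}$ the finite mass
$2{\tt c}+\int w\,\dd\nu$. It has the further properties stated, because
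$\fr=\one_i$ holds $\epsilon_i$-a.e.\ and $\fr=\bx$ holds $\rho_{\bx}$-a.s. It
remains to put an arbitrary splitting measure $\mu$ in this form.

Lemma \ref{L1} applies to the restriction of $\mu$ to any $D_A$. These events
cover $\PP_\N\setminus\{\one_{\N,i}\}$, so frequencies exist $\mu$-a.e. By
exchangeability, the finite measure
$$\kappa(\dd\bx)=\mu(D_A,\ \fr\in\dd\bx)$$
is the same for all pairs $A$. Now take $E=\{\bp_{|[n]}=\bg\}$ with $n\geq2$ and
$\bg\neq\one_{[n],i}$, and a pair $A$ disjoint from $[n]$. Applying Lemma
\ref{L1} once to the restriction of $\mu$ to $E$, and once to its restriction to
$D_A$, we get
\begin{equation}\label{swap}
w(\bx)\,\mu(E,\ \fr\in\dd\bx)
\ =\ \mu(E\cap D_A,\ \fr\in\dd\bx)
\ =\ \rho_{\bx}(E)\,\kappa(\dd\bx)\,.
\end{equation}

Away from $\one_i$ we may divide by $w$. The measure
$\nu(\dd\bx)=\ind{\bx\neq\one_i}\,\kappa(\dd\bx)/w(\bx)$ is a dislocation
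measure because $\kappa$ is finite, and
$$\mu(E,\ \fr\neq\one_i)=\int\rho_{\bx}(E)\,\nu(\dd\bx)\,.$$
The events $E$ are countably many and have finite measure. Any two are nested or
disjoint, and they cover $\PP_\N\setminus\{\one_{\N,i}\}$ and generate its Borel
sets. As neither side charges $\one_{\N,i}$, the equality extends to all Borel
sets.

At $\one_i$, the left side of \eqref{swap} vanishes. Taking $n=2$ and using
exchangeability, we see that $\mu$-almost every $\bp$ with $\fr=\one_i$ has a
broken pair $\{a,b\}$, but does not have two disjoint ones. Then
$\N\setminus\{a,b\}$ lies in a single block, of type $i$. This block cannot
contain both $a$ and $b$. Nor can it miss both, for $\{a,a'\}$ and $\{b,b'\}$
would be broken for any distinct $a',b'$ in the block. So $\bp$ is
$\epsilon_{(a,i)}$ or $\epsilon_{(b,i)}$. By exchangeability, all the
$\epsilon_{(a,i)}$ have the same mass ${\tt c}\leq\mu(D_{\{1,2\}})$, and
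\eqref{LK} follows. \QED

\section{The structure theorem}

We now check that fragmentations correspond to families of splitting measures.
Both directions go through one description of the jump rates on finite sets.

\subsection{Fragmentations and their jump rates}

Let $\BP=(\BP(t),t\geq0)$ be a Markov process on $\PP_\N$ with c\`adl\`ag paths,
and let $\P_i$ be its law when started from $\one_{\N,i}$.

\begin{definition}\label{D1}
We call $\BP$ a {\bf homogeneous multitype fragmentation} if $\BP(t)$ is
exchangeable under every $\P_i$, and if its transition over a time $t$ is the
following. Singletons are left unchanged, and each block $C$ of type $j\geq1$ is
replaced, independently of the others, by the restriction to $C$ of a partition
with the law of $\BP(t)$ under $\P_j$.
\end{definition}

Laws on $\PP_\N$ are determined by their finite restrictions. So the second
requirement means that for every finite $B$ (or merely for every $B=[n]$),
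$\BP_{|B}$ is a Markov chain in the filtration of $\BP$, with transition
probabilities
\begin{equation}\label{product}
p^B_t(\bg,\bg')=\prod_{(C,j)\in\bg,\ j\geq1}\P_j\big(\BP(t)_{|C}=\bg'_{|C}\big)
\end{equation}
if every block of $\bg'$ is contained in a block of $\bg$, and
$p^B_t(\bg,\bg')=0$ otherwise.

Given splitting measures $\mu_1,\ldots,\mu_k$ of respective types $1,\ldots,k$,
consider for finite $B$ the Markov chain on $\PP_B$ whose only transitions are
given by the rule
\begin{equation}\tag{R}\label{R}
\begin{array}{c}
\hbox{a block $C$ of type $j\geq1$ is replaced by
$\bg\in\PP_C\setminus\{\one_{C,j}\}$}\\
\hbox{at rate $\mu_j(\bp_{|C}=\bg)$.}
\end{array}
\end{equation}
These rates are finite. Since the $\mu_j$ are exchangeable, the rule is
invariant under bijections between finite sets.

\begin{lemma}\label{L2}
The process $\BP$ is a homogeneous multitype fragmentation if and only if there
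are splitting measures $\mu_1,\ldots,\mu_k$ such that every $\BP_{|[n]}$ is a
Markov chain in the filtration of $\BP$ which follows \eqref{R}. These measures
and the law of $\BP$ then determine each other, and under $\P_i$ the law of the
whole process is invariant under permutations.
\end{lemma}

\proof Let $\BP$ be a fragmentation. By right-continuity, the semigroup
\eqref{product} tends to the identity as $t\to0$. Its state space being finite,
it is the exponential of a matrix of jump rates. In particular the limits
$$q_i(\bg)=\lim_{t\to0+}t^{-1}\P_i(\BP(t)_{|B}=\bg)\,,\qquad
\bg\in\PP_B\setminus\{\one_{B,i}\},\quad 2\le\#B<\infty,$$
exist and are finite. Like the probabilities that define them, they are
consistent under restriction and invariant under relabelling. Kolmogorov's
extension theorem turns them into a finite measure on each of the increasing
sets $\{\bp_{|[n]}\neq\one_{[n],i}\}$, and these measures extend one another.
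We obtain a unique measure $\mu_i$ with no mass at $\one_{\N,i}$ such that
$\mu_i(\bp_{|B}=\bg)=q_i(\bg)$, and it is a splitting measure. In
\eqref{product}, a factor tends to $1$ if $\bg'_{|C}=\one_{C,j}$, and equals
$t\,q_j(\bg'_{|C})+o(t)$ otherwise. Differentiating at $t=0$ therefore gives
\eqref{R}.

Conversely, suppose that every $\BP_{|[n]}$ follows \eqref{R}. The rule is
invariant under relabelling, so the law of the process under $\P_j$ is invariant
under permutations. It follows that under $\P_j$, $\BP_{|C}$ obeys \eqref{R} for
every finite $C$. Next, start the chain on $\PP_{[n]}$ from $\bg$. Its generator
is a sum over the blocks of $\bg$, each term acting only on the restriction to
that block, according to \eqref{R}. These restrictions are thus independent
chains following \eqref{R}, which is \eqref{product}.

Finally, the rates in \eqref{R} determine the laws of all the $\BP_{|[n]}$, and
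hence that of $\BP$. \QED

\subsection{The Poissonian construction}

Let splitting measures $\mu_1,\ldots,\mu_k$ and an initial state be given. Take
independent Poisson random measures on $\R_+\times\PP_\N\times\N$, the $j$-th
having intensity $\dd t\otimes\mu_j\otimes\#$, where $\#$ is the counting
measure. An atom $(t,\bp,\ell)$ of the $j$-th measure acts at time $t$ on
$\PP_{[n]}$ as follows: if the $\ell$-th block $C$ exists and has type $j$, it
is replaced by $\bp_{|C}$; otherwise nothing happens.

The action is trivial unless $\ell\leq n$ and $\bp_{|[n]}\neq\one_{[n],j}$, and
such atoms arrive at a finite rate. Letting them act in chronological order on
the restriction of the initial state defines a c\`adl\`ag process $\BP^{[n]}$.
It is a Markov chain in the filtration of the Poisson measures, and it follows
\eqref{R}.

The action of an atom commutes with the restriction from $[n+1]$ to $[n]$.
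Indeed, the trace on $[n]$ of the $\ell$-th block, when not empty, is the
$\ell$-th block of the restriction. If this trace has at least two elements, it
has the type of the block, and otherwise the restriction is unaffected. The
chains $\BP^{[n]}$ are therefore the restrictions of one c\`adl\`ag Markov
process $\BP$ on $\PP_\N$. We can now state the main result of \cite{B08}.

\begin{theorem}\label{T2}
For every homogeneous multitype fragmentation, there are unique numbers
${\tt c}_1,\ldots,{\tt c}_k\geq0$ and unique dislocation measures
$\nu_1,\ldots,\nu_k$, of respective types $1,\ldots,k$, such that its jump rates
are given by \eqref{R} with
$$\mu_i={\tt c}_i\,\epsilon_i+\int\rho_{\bx}\,\nu_i(\dd\bx)\,,\qquad
i=1,\ldots,k.$$
They determine its law. Conversely, for any such family $({\tt c}_i,\nu_i)$, the
Poissonian construction based on these measures $\mu_i$ yields a homogeneous
multitype fragmentation with these jump rates.
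\end{theorem}

\proof Lemma \ref{L2} provides the splitting measures, and Theorem \ref{T1}
decomposes them uniquely. Conversely, the $\mu_i$ are splitting measures by
Theorem \ref{T1}. The restrictions of the process constructed from them follow
\eqref{R}, so Lemma \ref{L2} applies. \QED

\section{The law of the tagged fragment}

The tagged fragment is the block $\Pi_1(t)$ which contains the integer $1$. As
in \cite{B08}, we suppose in this section that the fragmentation is {\it
conservative}: for every $i$, ${\tt c}_i=0$ and $\sum x_m=1$ holds
$\nu_i$-almost everywhere. We first write down a Markov additive process, and
then show that the tagged fragment has the same moments.

\subsection{A Markov additive process}

Let $L_{ij}$, $1\leq i,j\leq k$, be measures on $[0,\infty[$. Suppose that
$L_{ij}$ has a finite mass $\lambda_{ij}$ for $i\neq j$, and that $L_{ii}$ has
no atom at $0$ and integrates $1-\e^{-y}$. Let $J'$ be a Markov chain with jump
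rates $\lambda_{ij}$. While $J'=i$, let $S'$ grow as a driftless subordinator
with L\'evy measure $L_{ii}$. When $J'$ jumps from $i$ to $j$, give $S'$ an
independent increment with law $L_{ij}/\lambda_{ij}$. The c\`adl\`ag process
$(J',S')$ is {\it Markov additive}: given its past up to time $s$, the pair
$(J'_{s+t},S'_{s+t}-S'_s)$ is distributed as $(J'_t,S'_t)$ started from
$(J'_s,0)$. By \cite[Proposition XI.2.2]{As}, for $\theta\geq0$,
\begin{equation}\label{laplace}
\E_{i,0}\big(\e^{-\theta S'_t},\ J'_t=j\big)=
\big(\e^{-t{\bf\Phi}(\theta)}\big)_{ij}\,,
\end{equation}
where the {\it Bernstein matrix} ${\bf\Phi}$ has entries
$$\Phi_{ii}(\theta)=\int(1-\e^{-\theta y})L_{ii}(\dd y)+\sum_{j\neq i}\lambda_{ij}\,,
\qquad
\Phi_{ij}(\theta)=-\int\e^{-\theta y}L_{ij}(\dd y)\quad(j\neq i).$$

We make the choice
$$L_{ij}=\int\sum_m\ind{i_m=j}\,x_m\,\delta_{-\ln x_m}\ \nu_i(\dd\bx)\,.$$
It is admissible: $\nu_i$ does not charge $\one_i$, and it integrates both
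$\sum_m\ind{i_m\neq i}x_m$ and $\sum_m\ind{i_m=i}x_m(1-x_m)$, whose sum is at
most $w(\bx)$. Since $\sum x_m=1$, the Bernstein matrix is
\begin{equation}\label{Phi}
\Phi_{ij}(\theta)=\int\Big(\ind{i=j}-\sum_m x_m^{1+\theta}\ind{i_m=j}\Big)
\nu_i(\dd\bx)\,.
\end{equation}

\subsection{Identification by moments}

\begin{theorem}\label{T3}
Let $\BP$ be a conservative homogeneous multitype fragmentation. Then,
$\P_i$-almost surely, $\Pi_1(t)$ has a positive asymptotic frequency $\e^{-S_t}$
and a type $J_t\neq0$ for all $t\geq0$. The pair $(J,S)$ is a c\`adl\`ag Markov
additive process started from $(i,0)$, with Bernstein matrix \eqref{Phi}.
\end{theorem}

\proof Let $n\geq1$. Once $[n+1]$ has been split, the chain $\BP_{|[n+1]}$ never
returns to the $k$ states $\one_{[n+1],j}$. By \eqref{R} and \eqref{oneblock},
it leaves $\one_{[n+1],i}$ at rate $\Phi_{ii}(n)$, and jumps from there to
$\one_{[n+1],j}$, $j\neq i$, at rate $-\Phi_{ij}(n)$. Hence
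\begin{equation}\label{killed}
\P_i\big(\BP(t)_{|[n+1]}=\one_{[n+1],j}\big)=\big(\e^{-t{\bf\Phi}(n)}\big)_{ij}\,.
\end{equation}

For $\ell\geq2$, let $\tau_\ell\in[0,\infty]$ be the time at which $\ell$ is
separated from $1$, so that $\Pi_1(t)=\{1\}\cup\{\ell:\tau_\ell>t\}$. Write
$J_t$ for the type of this block. By Lemma \ref{L2}, the sequence $(\tau_\ell)$
is exchangeable; let $\alpha$ be the limit of its empirical measures. By the
Glivenko--Cantelli theorem applied conditionally on $\alpha$, almost surely and
for all $t$ at once, $\Pi_1(t)$ has the frequency
$\xi(t)=\alpha(]t,\infty])$. This function is non-increasing and
right-continuous.

Fix times $0=t_0<t_1<\cdots<t_r$ and types $j_1,\ldots,j_r\geq1$, and set
$j_0=i$. The event $G=\{J_{t_1}=j_1,\ldots,J_{t_r}=j_r\}$ is invariant under the
permutations that fix $1$. So if $\P_i(G)>0$, the sequence $(\tau_\ell)$ remains
exchangeable given $G$, with the same empirical limit $\alpha$. Thus, on $G$ and
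given $\alpha$, each requirement $\tau_\ell>t$ on a new integer $\ell$
contributes a factor $\xi(t)$.

Take integers $a_1,\ldots,a_{r-1}\geq0$ and $a_r\geq1$, and put
$n_q=a_q+\cdots+a_r$. Require the first $a_r$ integers after $1$ to stay with
$1$ beyond time $t_r$, the next $a_{r-1}$ to do so beyond time $t_{r-1}$, and so
on. This says that $[n_q+1]\subseteq\Pi_1(t_q)$ for every $q$. Therefore
\begin{align}
\E_i\Big(\prod_{q=1}^r\xi(t_q)^{a_q},\ G\Big)
&=\P_i\big(\BP(t_q)_{|[n_q+1]}=\one_{[n_q+1],j_q}\hbox{ for }q=1,\ldots,r\big)
\nonumber\\
&=\prod_{q=1}^r\big(\e^{-(t_q-t_{q-1}){\bf\Phi}(n_q)}\big)_{j_{q-1}j_q}\,,
\label{moments}
\end{align}
where the second equality uses the Markov property, \eqref{killed} and
$n_1\geq\cdots\geq n_r\geq1$.

Now start $(J',S')$ from $(i,0)$. Since
$\sum_qa_qS'_{t_q}=\sum_qn_q(S'_{t_q}-S'_{t_{q-1}})$, the Markov additive
property and \eqref{laplace} show that \eqref{moments} also holds with
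$(J',\e^{-S'})$ in place of $(J,\xi)$. A finite measure on $[0,1]^r$ is
determined by its moments. We apply this to the law of
$(\xi(t_1),\ldots,\xi(t_r))$ on $G$, weighted by the last coordinate, and to its
analogue for $(J',\e^{-S'})$. It follows that the laws of
$$\big(J_{t_q},\xi(t_q)\big)_{q\leq r}\quad\hbox{and}\quad
\big(J'_{t_q},\e^{-S'_{t_q}}\big)_{q\leq r}$$
agree on the set where no type is $0$ and the last mass is positive. This set
has probability one for the second law, so the two laws are equal.

In particular $\xi(t)>0$ a.s.\ for each $t$, and then for all $t$ simultaneously
by monotonicity. So $S=-\ln\xi$ is finite and c\`adl\`ag, and the intervals
$[0,\tau_\ell[$ cover $\R_+$. On $[0,\tau_\ell[$, $J$ is the type of the single
block of $\BP_{|\{1,\ell\}}$, so $J$ is c\`adl\`ag and never $0$. Having the
same finite-dimensional distributions, the c\`adl\`ag processes $(J,S)$ and
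$(J',S')$ have the same law. \QED

The derivation of \eqref{moments} does not depend on conservation of mass. For a
general fragmentation, $[n+1]$ is also split by erosion, at rate
$(n+1){\tt c}_i$. So \eqref{moments} remains valid after adding
$(1+\theta){\tt c}_i\ind{i=j}$ to \eqref{Phi}, which gives the matrix that
appears in \cite{Ste}.

\begin{thebibliography}{99}

\bibitem{Al} D. J. Aldous. Exchangeability and related topics. In {\it \'Ecole
d'\'et\'e de probabilit\'es de Saint-Flour XIII}, Lecture Notes in Math.\ 1117,
1--198. Springer, 1985.

\bibitem{As} S. Asmussen. {\it Applied Probability and Queues}, second edition.
Springer, 2003.

\bibitem{Bas} A.-L. Basdevant. Fragmentation of ordered partitions and
intervals. {\it Electron.\ J. Probab.} {\bf 11} (2006), 394--417.

\bibitem{B01} J. Bertoin. Homogeneous fragmentation processes. {\it Probab.\
Theory Related Fields} {\bf 121} (2001), 301--318.

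\bibitem{RFC} J. Bertoin. {\it Random Fragmentation and Coagulation Processes}.
Cambridge University Press, 2006.

\bibitem{B08} J. Bertoin. Homogeneous multitype fragmentations. In {\it In and
Out of Equilibrium 2}, Progr.\ Probab.\ 60. Birkh\"auser, 2008.
arXiv:math/0612710.

\bibitem{D20} J.-J. Duchamps. Trees within trees II: nested fragmentations.
arXiv:1807.05951.

\bibitem{D21} J.-J. Duchamps. Fragmentations with self-similar branching speeds.
arXiv:1907.04712.

\bibitem{FM} M. Flamm and M. M\"ohle. A paintbox characterization of labeled
partitions. arXiv:2610.29824.

\bibitem{Ki} J. F. C. Kingman. The coalescent. {\it Stochastic Process.\ Appl.}
{\bf 13} (1982), 235--248.

\bibitem{Pit} J. Pitman. Coalescents with multiple collisions. {\it Ann.\
Probab.} {\bf 27} (1999), 1870--1902.

\bibitem{Sch} J. Schweinsberg. Coalescents with simultaneous multiple
collisions. {\it Electron.\ J. Probab.} {\bf 5} (2000), paper 12, 1--50.

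\bibitem{Ste} R. Stephenson. On the exponential functional of Markov additive
processes, and applications to multi-type self-similar fragmentation processes
and trees. arXiv:1706.03495.

\end{thebibliography}
\end{document}
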